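\documentclass[a4paper]{amsart}
\usepackage{mathrsfs,amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\uA}{\underline{A}_T}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
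\title[$H_\infty$-calculus on conic manifolds for continuous coefficients]
{Bounded $H_\infty$-calculus for Conic Boundary Value Problems with Continuous Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Necessary and sufficient conditions are given for a realization of a parameter-elliptic boundary value problem on a conic manifold to have a bounded $H_\infty$-calculus. The coefficients of the operator need only be continuous up to the tip, no weight is excluded, and the calculus acts on Sobolev spaces up to the order of the operator. An example shows that continuity at the tip cannot be replaced by boundedness.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is concerned with the $H_\infty$-calculus of boundary value problems on conic manifolds whose coefficients are merely continuous. We extend the main theorem of Roidos, Schrohe and Seiler \cite{RSS} to this class and replace its hypotheses on the realization by necessary and sufficient ones.

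As in \cite{RSS}, let $\DD$ be the blow-up of a compact $(n+1)$-dimensional manifold with boundary and conical points. Near the tip it is a cylinder $[0,1)\times Y$ with variables $(x,y)$, where $Y$ is a compact manifold with possibly empty boundary. We consider a differential operator $A$ of order $\mu\ge1$ on sections of a vector bundle, which on the cylinder has the form
\[
A=x^{-\mu}\sum_{j+|\alpha|\le\mu}a_{j\alpha}(x,y)(-x\partial_x)^j\partial_y^\alpha ,
\]
and a vector $T=(T_0,\dots,T_{\mu-1})$ of boundary operators of the same type, $T_j$ being void or of order $j$. A realization $\uA$ is a closed operator in the weighted space $\cH^{0,\gamma}_p(\DD)$ that acts like $A$ on a domain between the minimal and the maximal one subject to $Tu=0$. Let
\[
\Lambda=\Lambda_\theta=\{re^{i\varphi}\mid r\ge0,\ \theta\le\varphi\le2\pi-\theta\},\qquad 0<\theta<\pi .
\]
For coefficients that are smooth up to $x=0$, \cite[Theorem 5.6]{RSS} states that $c+\uA$ has a bounded $H_\infty$-calculus on $\cH^{0,\gamma}_p(\DD)$, $1<p<\infty$, for large $c$, provided that
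\begin{itemize}
\item[(E1)] the boundary value problem is elliptic with parameter in $\Lambda$, up to the tip;
\item[(E2)] its conormal symbol is invertible for $\operatorname{Re}z=\frac{n+1}2-\gamma$ and $\operatorname{Re}z=\frac{n+1}2-\gamma-\mu$;
\item[(E3)] $\Lambda$ is a sector of minimal growth for the associated $L_2$-realization on the model cone.
\end{itemize}

Smoothness is a real restriction, since the linearization of a quasilinear equation is only as regular as the solution. Our main result, Theorem \ref{thm:main}, allows the $a_{j\alpha}$ to be continuous up to $x=0$, with no condition on the modulus of continuity. It says that, under (E1),
\begin{enumerate}
\item an arbitrary realization has a bounded $H_\infty$-calculus, after a shift, if and only if $\Lambda$ is a sector of minimal growth for it;
\item the calculus is then bounded on the spaces $\cH^{s,\gamma}_p(\DD)_T$, $0\le s\le\mu$, which incorporate the boundary condition;
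\item if (E2) holds, or the coefficients are smooth, or more generally the realization is regular in the sense of Definition \ref{def:regular}, these properties are independent of $p$ and equivalent to an invertibility condition (E3$'$) on the model cone.
\end{enumerate}
In particular, (E2) can be deleted from the theorem of \cite{RSS}, see Corollary \ref{cor:smooth}. Statement (1) makes no reference to the values of the coefficients at $x=0$, so one may expect it to hold for all coefficients that are bounded together with their $x\partial_x$- and $\partial_y$-derivatives. It does hold under an additional finiteness condition (Theorem \ref{thm:calculus}), but it is false in general, even for coefficients that are asymptotically periodic in $\log x$ (Theorem \ref{thm:counter}).

The result of \cite{RSS} rests on work of Coriasco, Schrohe and Seiler \cite{CSS}, Krainer \cite{Kr}, and Schrohe and Seiler \cite{SS}. All of these describe the resolvent in a pseudodifferential calculus. More recently, Cioica-Licht, Lorist and Werner \cite{CLW} used heat kernel bounds to treat the Dirichlet Laplacian on cones with $C^2$ cross-section; they also admit weights at the lateral boundary, which we do not consider. On smooth domains, Denk, Dore, Hieber, Pr\"uss and Venni \cite{DDHPV} obtained the calculus for general boundary conditions and H\"older continuous leading coefficients. On $\R^{n+1}$ uniform continuity suffices by a theorem of Duong and Simonett \cite{DS}, which we shall use. Condition (E3$'$) adapts the limiting domains of Gil, Krainer and Mendoza \cite{GKM} to nonsmooth coefficients.

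For continuous coefficients, elements of the domain need not have an asymptotic expansion. The resolvent may even fail to improve the weight by any $\eps>0$ (Remark \ref{rem:nonregular}), whereas such a gain is built into the Green operators of \cite{CSS,RSS,SS}. We compare $\uA$ with the operator $A+\kappa x^{-\mu}$, $\kappa$ large, for which the tip causes no difficulty, and control the difference by the estimate in Proposition \ref{prop:tip}. This estimate is proved by a stopping time argument in the spirit of local $Tb$ theorems, combined with an induction on the number of approximate null solutions concentrated near the tip. The facts on $A+\kappa x^{-\mu}$ are proved in the appendix.

\section{Boundary value problems with nonsmooth coefficients}

\subsection{Coefficients and ellipticity with parameter}

Let $M=\DD\setminus\{x=0\}$. We choose a smooth function on $M$ with values in $(0,1]$ that equals $x$ near the tip, call it $x$ again, and put $t=-\log x$. For large $t$ we identify $M$ with a part of $Z=\R_t\times Y$. Metrics and connections are taken of product type there; they define the spaces $L_p$ and $W^k_p$. Bundles are omitted from the notation. Then $\cH^{k,\gamma}_p(\DD)=x^{\gamma-(n+1)/2}W^k_p(M)$. Conjugation by a power of $x$ preserves all conditions below, so \emph{in the proofs we take $\gamma=\frac{n+1}2$}. We fix $1<p<\infty$ and write $\|\cdot\|$ for the norm of $L_p$ or of its dual. On $M$ and on $Z$ we set $W_\beta=e^{-\beta t}W^\mu_p$.

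With $\gamma_0$ denoting restriction to the boundary, let
\[
A=x^{-\mu}P,\quad P=\sum_{k\le\mu}a_k\nabla^k,\qquad T_j=\gamma_0x^{-j}Q_j,\quad Q_j=\sum_{k\le j}b_{jk}\nabla^k ,
\]
and $\cP=(P,\gamma_0Q_0,\dots,\gamma_0Q_{\mu-1})$. We use two conditions on the coefficients.
\begin{itemize}
\item[(B)] $a_k\in L_\infty(M)$, $a_\mu$ is uniformly continuous on $M$, and $b_{jk}\in W^{\mu-j}_\infty(M)$.
\item[(C)] (B) holds, and there are $t$-independent coefficients $\wh a_k$, $\wh b_{jk}$ such that the norms of $a_k-\wh a_k$ in $L_\infty(\{t>l\})$ and of $b_{jk}-\wh b_{jk}$ in $W^{\mu-j}_\infty(\{t>l\})$ tend to $0$ as $l\to\infty$.
\end{itemize}
Thus (C) holds if the coefficients of $P$, and those of $Q_j$ with their $x\partial_x$- and $\partial_y$-derivatives up to order $\mu-j$, are continuous on $\DD$. The limits define the model operators $\wh P$, $\wh\cP$, $\wh A$, $\wh T$ on $Z$, where $x=e^{-t}$.

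Condition (E1) has its usual meaning. For $\zeta\in\Lambda$ and the principal parts $P^0,Q_j^0$ frozen at any point of $M$, the symbol $\zeta-P^0(\xi)$ is invertible if $(\xi,\zeta)\ne0$. At boundary points, the problem $(\zeta-P^0(\xi',D))u=0$, $Q^0_j(\xi',D)u(0)=g_j$ is uniquely solvable in $\mathscr S(\R_+)$ if $(\xi',\zeta)\ne0$. The same is required of all limits of these frozen problems as $t\to\infty$.

\medskip\noindent
\textbf{Assumption:} Conditions (B) and (E1) hold throughout.

\subsection{A reference operator}

A \emph{weight} is a function $\varpi=e^{\varphi(t)}$ with Lipschitz continuous $\varphi$. For $\lambda\in\Lambda$ put $r=(1+|\lambda|x^\mu)^{1/\mu}$. Let $\|f\|_{p,q}$ be the $L_p$-norm, with respect to $z$, of the $L_q$-mean of $f$ over the ball of radius $1/r(z)$ about $z$. Then $\|f\|_{p,p}\asymp\|f\|$; the case $q\ne p$ is needed only in the appendix.

\begin{lemma}\label{lem:ref}
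Fix finitely many exponents $p,q\in(1,\infty)$ and a bound for the Lipschitz constant of $\log\varpi$. For sufficiently large $\kappa$ and all $\lambda\in\Lambda$, the problem
\begin{equation}\label{eq:ref}
(\lambda x^\mu-\kappa-P)u=f,\qquad \gamma_0Q_ju=\gamma_0g_j
\end{equation}
satisfies, uniformly in $\lambda$ and $\varpi$,
\begin{equation}\label{eq:refest}
\sum_{k\le\mu}\|\varpi r^{\mu-k}\nabla^ku\|_{p,q}\lesssim\|\varpi f\|_{p,q}+\sum_j\sum_{k\le\mu-j}\|\varpi r^{\mu-j-k}\nabla^kg_j\|_{p,q}.
\end{equation}
Whenever the right-hand side is finite, there is exactly one solution for which the left-hand side is finite, and it does not depend on $\varpi,p,q$. Under \textup{(C)} the same holds for $\wh\cP$ on $Z$.
\end{lemma}

Each argument below involves finitely many exponents and a fixed Lipschitz bound, and we choose $\kappa$ accordingly. Let $J$ be the inverse of $P+\kappa$ on $\ker T$. Let $A_1=A+\kappa x^{-\mu}$ with domain $W_\mu\cap\ker T$, and set
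\[
R_1(\lambda)=(\lambda-A_1)^{-1},\qquad K(\lambda)=-\kappa x^{-\mu}R_1(\lambda),\qquad K'(\lambda)=-\kappa R_1(\lambda)x^{-\mu}.
\]
These operators act on all weighted spaces, and $J,K,K'$ map weighted $L_p$ to $W^\mu_p$ with the same weight. Writing $|\lambda|=e^{\mu l}$, we have $r^\mu=1+e^{\mu(l-t)}$ and
\begin{equation}\label{eq:gain}
\|\varpi(1+e^{\mu(t-l)})\lambda R_1f\|+\|\varpi r^\mu Kf\|+\|\varpi r^\mu K'f\|\lesssim\|\varpi f\|.
\end{equation}
Since the factors gained are weights themselves, \eqref{eq:gain} also holds for the adjoints.

We call $\Lambda$ a \emph{sector of minimal growth} for a closed operator $B$ if $\|\lambda(\lambda-B)^{-1}\|$ is bounded for large $\lambda\in\Lambda$. Like (E1), this property persists for a slightly larger sector. Suppose that, in addition, $\Lambda$ contains no spectrum. Then $h(B)$ is defined for holomorphic $h$ on $\C\setminus\Lambda$ with power decay at $0$ and $\infty$, by the Dunford integral over the boundary $\Gamma$ of a slightly larger sector. We say that $B$ has a \emph{bounded $H_\infty$-calculus} if $\|h(B)\|\le C\|h\|_\infty$ for these $h$. Estimates stated for $\lambda\in\Lambda$ will also be used on $\Gamma$.

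\begin{proposition}\label{prop:ref}
$\|h(A_1)\|+\|x^\mu h(A_1)x^{-\mu}\|\lesssim\|h\|_\infty$.
\end{proposition}

\section{Domains and realizations}

\subsection{Realizations}

Let $\sD_{\max}=\{u\in W_0\mid Au\in L_p,\ Tu=0\}$. A \emph{realization} $\uA$ is a closed operator in $L_p$ which acts like $A$ on a domain $\sD$ with $W_\mu\cap\ker T\subset\sD\subset\sD_{\max}$. For smooth coefficients this is the notion of \cite{RSS}. Every $u\in\sD_{\max}$ satisfies
\begin{equation}\label{eq:u}
u=J(\kappa u+x^\mu Au),\qquad u=R_1(\lambda)(\lambda-A)u+K'(\lambda)u .
\end{equation}
Moreover, $R_1$ maps $L_p$ to $\sD$ and $(\lambda-A)R_1=1-K$. If $R(\lambda)=(\lambda-\uA)^{-1}$ exists, we therefore have
\begin{equation}\label{eq:res}
R=R_1+K'R=R_1+RK=R_1+R_1K+K'RK .
\end{equation}
For $0\le s\le\mu$ we define, by complex interpolation,
\[
\cH^{s,\gamma}_p(\DD)_T=[\cH^{0,\gamma}_p(\DD),\cH^{\mu,\gamma}_p(\DD)\cap\ker T]_{s/\mu}.
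\]
For $s<1/p$ this is $\cH^{s,\gamma}_p(\DD)$. The weight is the same at both ends, so this scale is in general different from that of the fractional powers of $\uA$.

\subsection{Null solutions near the tip}

In the rest of this section we assume (C). The conormal symbol $\wh\cP(z)$ is the boundary value problem on $Y$ obtained from $\wh\cP$ by substituting $z$ for $\partial_t=-x\partial_x$. We call $\beta\in\R$ \emph{critical} if $\wh\cP(z)$ fails to be invertible on $W^\mu_2(Y)$ for some $z$ with $\operatorname{Re}z=-\beta$. Thus (E2) says that $0$ and $\mu$ are not critical. Let
\[
\cY_\beta=e^{-\beta t}\Big(L_p(Z)\oplus\bigoplus_jB^{\mu-j-1/p}_{pp}(\partial Z)\Big).
\]
The next lemma goes back to Kondratiev \cite{Ko}. We check that it needs no smoothness.

\begin{lemma}\label{lem:kon}
The critical values form a discrete set. For noncritical $\beta$, the map $\wh\cP:W_\beta\to\cY_\beta$ is an isomorphism. On common data, its inverse is independent of $p$, and of $\beta$ in an interval without critical values.
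\end{lemma}

\begin{proof}
By (E1) with $\zeta=0$, $\wh\cP(z)$ is elliptic with parameter $\operatorname{Im}z$. Freezing coefficients shows that, in each vertical strip, it is invertible for large $|\operatorname{Im}z|$, with the parameter-dependent estimate of \cite{AV}. It is a holomorphic Fredholm family, so each strip contains only finitely many singular points. The theorems of Plancherel and Cauchy give the assertions for $p=2$.

For general $p$, Lemma \ref{lem:ref} reduces the problem to zero boundary data. Let $G$ be the $L_2$-inverse of $\wh P$ on $\ker\wh T$, and let $\wh J$ be the analog of $J$. Then
\[
G=\sum_{k<2m}\kappa^k\wh J^{k+1}+\kappa^{2m}\wh J^mG\wh J^m .
\]
Conjugate by $e^{\beta t}$ and write the operators as matrices with respect to the slabs $[i,i+1]\times Y$. As $\beta$ may be varied slightly, their entries decay exponentially off the diagonal. By Sobolev's embedding, for large $m$ this is true for $\wh J^m$ also in the norms $L_p\to L_2$ and $L_2\to W^\mu_p$. Hence $G$ extends to a right inverse in the $L_p$-setting. A null solution $u\in W_\beta$ satisfies $u=(\kappa\wh J)^{m+1}u$. It thus lies in the sum of the $L_2$-based spaces $W_{\beta-\eps}$ and $W_{\beta+\eps}$, and vanishes because the inverses for these two weights agree.
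\end{proof}

Let $\omega$ be smooth with $\omega=0$ for $t\le0$ and $\omega=1$ for $t\ge1$. Put $\omega_l=\omega(t-l)$ and $(\tau_lu)(t)=u(t+l)$. Given noncritical $\beta_0\le\beta_1\le\mu$, choose $l_0$ so large that
\[
\wt\cP=\wh\cP+\omega_{l_0-1}(\cP-\wh\cP)
\]
can be inverted on $W_{\beta_0}$ and on $W_{\beta_1}$ by a Neumann series. The inverses $G_{\beta_i}$ inherit the independence properties of Lemma \ref{lem:kon}, for finitely many weights and exponents chosen in advance. Let $\sN$ and $\wh\sN$ be the kernels of $\wt\cP$ and $\wh\cP$ in $W_{\beta_0}+W_{\beta_1}$. Denote the norm of this sum by $\|\cdot\|_*$, and put $|\phi|_l=\|\tau_l\phi\|_*$.

\begin{lemma}\label{lem:dec}
\textup{(i)} $\sN$ and $\wh\sN$ are finite-dimensional. If $l_k\to\infty$, $\phi_k\in\sN$ and $|\phi_k|_{l_k}=1$, then a subsequence of $\tau_{l_k}\phi_k$ converges in $\|\cdot\|_*$ to an element of $\wh\sN$.

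\textup{(ii)} For $u\in\sD_{\max}\cap W_{\beta_0}$ there is a unique $\pi u\in\sN$ with $\omega_{l_0}(u-\pi u)\in W_{\beta_1}$. For every $l\ge l_0$ we have $\pi u=\omega_lu-G_{\beta_1}\wt\cP(\omega_lu)$ and
\[
\|e^{\beta_1(t-l)}\omega_l(u-\pi u)\|_{W^\mu_p}+|\pi u|_l\lesssim\|u\|+e^{-\mu l}\|Au\| .
\]
\end{lemma}

\begin{proof}
(i) Let a superscript $l$ denote conjugation by $\tau_l$. For $\phi\in\sN$ we have $\omega\tau_l\phi\in W_{\beta_0}$ and $(1-\omega)\tau_l\phi\in W_{\beta_1}$. Hence
\[
\tau_l\phi=(G^l_{\beta_0}-G^l_{\beta_1})[\wt\cP^l,\omega]\tau_l\phi .
\]
The commutator is of lower order and supported in $0\le t\le1$, so it is compact. This gives $\dim\sN<\infty$, and likewise $\dim\wh\sN<\infty$. As $l\to\infty$, the commutator converges in norm and $\wt\cP^l\to\wh\cP$ strongly. The inverses $G^l_{\beta_i}$ are uniformly bounded and therefore converge strongly as well. This proves (i).

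(ii) The first identity in \eqref{eq:u}, used with the weight $e^{-\mu|t-l|}$, bounds the $W^\mu_p$-norm of $u$ on $\{l<t<l+1\}$ by $\|u\|+e^{-\mu l}\|Au\|$. The same quantity then bounds $\tau_lF$ in $\cY_{\beta_0}\cap\cY_{\beta_1}$, where $F=\wt\cP(\omega_lu)$. Since $\omega_lu=G_{\beta_0}F$, the function $\pi u=(G_{\beta_0}-G_{\beta_1})F$ has the required properties. If $\phi\in\sN$ and $\omega_{l_0}\phi\in W_{\beta_1}$, then $\phi\in W_{\beta_1}$ and so $\phi=0$. This gives uniqueness.
\end{proof}

\subsection{Operators on the model cone}

\begin{definition}\label{def:regular}
A realization is \emph{regular} if there are noncritical $0<\beta_0\le\beta_1<\mu$ with $\sD_{\max}\cap W_{\beta_1}\subset\sD\subset W_{\beta_0}$.
\end{definition}

Under (E2), every realization is regular with $\beta_0=\eps$ and $\beta_1=\mu-\eps$. Indeed, for small $\eps$ the inverses $G_0$ and $G_\eps$ agree on $\wt\cP(\omega_lu)$, $u\in\sD_{\max}$, and so do $G_{\mu-\eps}$ and $G_\mu$. For smooth coefficients every realization is regular even without (E2). In this case $\sD_{\max}\subset W_\eps$, and $\sD_{\max}\cap W_{\mu-\eps}$ is the minimal domain for small $\eps$, by \cite[Theorems 3.1 and 3.2]{RSS}.

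A regular realization is determined by $\sE=\pi\sD\subset\sN$:
\begin{equation}\label{eq:dom}
\sD=\{u\in\sD_{\max}\mid\omega_{l_0}(u-\phi)\in W_{\beta_1}\text{ for some }\phi\in\sE\}.
\end{equation}
By Lemma \ref{lem:dec}, every sequence $l_k\to\infty$ has a subsequence along which $\tau_{l_k}\sE$ converges, in the gap topology, to a subspace $\wh\sE\subset\wh\sN$ of the same dimension. We call $\wh\sE$ a \emph{limit space}. Formula \eqref{eq:dom}, with $Z,\wh A,\wh T,\wh\sE$ in place of $M,A,T,\sE$, defines a realization $\wh A_{\wh\sE}$ in $L_p(Z)$. The substitute for (E3) is:
\begin{itemize}
\item[(E3$'$)] $\lambda-\wh A_{\wh\sE}$ is invertible for every limit space $\wh\sE$ and every $\lambda\in\Lambda$ with $|\lambda|=1$.
\end{itemize}
If $\sD=\sD_{\max}\cap W_\beta$ with noncritical $\beta\in(0,\mu)$, we can take $\beta_0=\beta_1=\beta$ and $\sE=\{0\}$. Then (E3$'$) involves only the coefficients at $x=0$.

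\begin{remark}\label{rem:nonregular}
Realizations of minimal growth need not be regular. On $(0,\frac12]$ let $u_0=x^{-1/2}/|\log x|$ and $A=-\partial_x^2+u_0''/u_0$. Since $x^2u_0''/u_0\to\frac34$, condition (C) holds. Consider the form $\int|(u/u_0)'|^2u_0^2\,dx$ on all $u\in L_2(dx)$ with $u(\frac12)=0$ for which it is finite. It defines a nonnegative selfadjoint realization. The domain contains functions equal to $u_0$ near $0$, and these lie in no space $x^\eps L_2(dx)$, $\eps>0$.
\end{remark}

\section{Estimates near the tip}\label{sec:tip}

In this section only (B) and (E1) are assumed, and $\Lambda$ is a sector of minimal growth for $\uA$. Adding a constant to $A$, we may suppose that $\|R(\lambda)\|\lesssim(1+|\lambda|)^{-1}$ on $\Lambda$. We write $A$ for $\uA$ and $A^*$ for its Banach space adjoint. For $l\in\R$ let
\[
S_l=(1+e^{-\mu l}A)^{-1},\qquad S^1_l=(1+e^{-\mu l}A_1)^{-1},\qquad K'_l=K'(-e^{\mu l}),
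\]
so that $S_l=S_l^1+K'_lS_l$ by \eqref{eq:res}. Let $\chi_l$ be the characteristic function of $\{t>l\}$, and put
\begin{gather*}
\varpi_l=\min\{1,e^{(t-l)/4}\},\qquad \nu_l=e^{-|t-l|/4},\\
[u]_l=\|\nu_lu\|+e^{-\mu l}\|Au\|,\qquad q_l(u)=\|\varpi_l(1-S_l)u\|+\|\nu_lu\| .
\end{gather*}
We use the same notation for $A^*$. From $R=R_1+RK$ and \eqref{eq:gain} we obtain, for $|\lambda|=e^{\mu l}$,
\begin{equation}\label{eq:basic}
\|\varpi_l\lambda R(\lambda)f\|\lesssim\|\varpi_lf\|,\qquad q_l(f)\lesssim\|\varpi_lf\| .
\end{equation}
Clearly also $q_l(u)\lesssim[u]_l$ for $u\in\sD$. The only information we need about the tip is the following finiteness condition, which is not affected by adding a constant to $A$.
\begin{itemize}
\item[(F)] There are $d\in\mathbb N_0$ and $\vartheta<1$ such that, for all large $l$, $\chi_lS_l\chi_l$ differs from an operator of rank at most $d$ by an operator of norm at most $\vartheta$.
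\end{itemize}

\begin{lemma}\label{lem:F}
\textup{(C)} implies \textup{(F)}.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:dec} with $\beta_0<0<\beta_1$ and $l-1$ in place of $l$. The operator $\chi_l\pi S_l$ has rank at most $\dim\sN$. The operator $\tau_l\chi_l(S_l-\pi S_l)$ maps the unit ball into a fixed bounded subset of $e^{-\beta_1t}W^\mu_p(\R_+\times Y)$. This set is relatively compact in $L_p$, so a fixed finite rank operator approximates the identity on it up to $\frac12$.
\end{proof}

Formal adjoints are not available. The next lemma takes the place of Green's formula.

\begin{lemma}\label{lem:cut}
For $u\in\sD(A)$ and $w\in\sD(A^*)$,
\[
\|(1-S_l)\chi_lu\|\lesssim[u]_l,\qquad\|(1-S_l^*)\chi_lw\|\lesssim[w]_l .
\]
\end{lemma}

\begin{proof}
Write $\chi=\chi_l$ and $g=\kappa u+x^\mu Au$, so that $u=Jg$. Since $J(1-\chi)g\in W_\mu\cap\ker T$, the function $\wt u=J\chi g$ belongs to $\sD(A)$. Put
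\[
v=\wt u-\chi u=(1-\chi)J\chi g-\chi J(1-\chi)g .
\]
The boundedness of $J$ for the weights $e^{\pm(\mu+1)t}$ gives
\[
\|e^{(\mu+1)|t-l|}v\|\lesssim\|e^{-(\mu+1)|t-l|}g\|\lesssim[u]_l .
\]
Moreover, $A\wt u=\chi Au-\kappa x^{-\mu}v$. From $\la A\wt u,w\ra=\la\wt u,A^*w\ra$ we get
\[
|\la\chi Au,w\ra-\la\chi u,A^*w\ra|=|\kappa\la x^{-\mu}v,w\ra+\la v,A^*w\ra|\lesssim e^{\mu l}[u]_l[w]_l .
\]
For $w=S_l^*f$ we have $[w]_l\lesssim\|f\|$ and $\la(1-S_l)\chi u,f\ra=e^{-\mu l}\la\chi u,A^*w\ra$. This yields the first estimate. The second follows in the same way with $u=S_lf$.
\end{proof}

\begin{proposition}\label{prop:tip}
If \textup{(F)} holds, then
\[
\int_\R q_l(S_lf)^p\,dl\lesssim\|f\|^p,\qquad\int_\R q_l(S^*_lg)^{p'}\,dl\lesssim\|g\|^{p'} .
\]
\end{proposition}

\begin{proof}
We shall use only \eqref{eq:gain}, \eqref{eq:res}, Lemma \ref{lem:cut} and (F). These hold equally for the adjoints, with $K$ and $K'$ interchanged, so it suffices to prove the first estimate. Since $q_l(S_lf)\lesssim e^{\mu l}\|f\|$, we may restrict $l$ to the range in which (F) applies. For a compact interval $I=[a,b]$ in this range, let $C(I)$ be the best constant in
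\[
\Big(\int_Iq_l(S_lf)^p\,dl\Big)^{1/p}\le C(I)\|f\| .
\]
It is subadditive in $I$, and $C(I)\lesssim|I|^{1/p}$. Splitting $f=\chi_af+(1-\chi_a)f$ and using \eqref{eq:basic} for the second term, we find
\begin{equation}\label{eq:CI}
\Big(\int_Iq_l(S_lf)^p\,dl\Big)^{1/p}\lesssim(1+C(I))\|\varpi_af\| .
\end{equation}
Call a subspace $V\subset\sD(A)$ \emph{$N$-persistent on $I$}, $N\ge1$, if
\[
\|v\|+e^{-\mu a}\|Av\|\le N\|\chi_bv\|\qquad\text{for all }v\in V .
\]
It is then $N$-persistent on every subinterval. We prove by downward induction on $k\le d+1$:
\begin{itemize}
\item[$(*_k)$] If there is a $k$-dimensional $N$-persistent space on $I$, then $C(I)\le C(k,N)$.
\end{itemize}
As $V=\{0\}$ is persistent on every interval, $(*_0)$ is the assertion. Below, the constants implicit in $\lesssim$ and $O(\cdot)$ do not depend on $k$ or $N$.

We shall use the following subdivision. Let finitely many functions $f_i$ of norm at most $1$ in $L_p$ or $L_{p'}$ and a number $\eta>0$ be given. Then $[a,b]$ is a union of boundedly many intervals, each of which has bounded length or is \emph{good}. Here $[a',b']$ is good if
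\[
e^{-\mu(a'-a)}+\|\varpi_{a'}(1-\chi_{b'})f_i\|+\|\nu_{a'}f_i\|\le\eta\qquad\text{for all }i,
\]
and the bounds depend only on $\eta$ and the number of functions. To see this, cut $[a,b]$ into pieces over which each $f_i$ has norm at most $\eta/4$. Choose $D$ with $e^{-D/4}\le\eta/8$, and split off the initial segment of length $D$ from each piece longer than $2D$.

\medskip\noindent
\textbf{Step 1: $(*_{d+1})$ holds.} Let $l\in I$. Since $\dim V>d$, (F) provides $v\in V$ with $\|v\|=1$ and $\|\chi_lS_l\chi_lv\|\le\vartheta\|\chi_lv\|$. If $v_0,\dots,v_d$ is an Auerbach basis of $V$, Lemma \ref{lem:cut} gives
\[
(1-\vartheta)/N\le\|(1-S_l)\chi_lv\|\lesssim\sum_i[v_i]_l .
\]
The norm of the right-hand side in $L_p((a,\infty),dl)$ is at most $C(d,N)$. Hence $|I|$, and with it $C(I)$, is bounded.

\medskip\noindent
\textbf{Step 2: Enlarging $V$.} Assume $(*_{k+1})$ for all $N$, and let $V$ be $k$-dimensional and $N$-persistent on $I$. Let $\delta_0\in(0,1)$ be a constant to be fixed in Step 3, and let $\eta$ be a small multiple of $\delta_0/N$. After subdividing $I$ for an Auerbach basis of $V$, we may assume that
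\begin{equation}\label{eq:small}
\|\varpi_a(1-\chi_b)v\|+e^{-\mu a}\|Av\|\le\eta\|v\|,\qquad v\in V .
\end{equation}
For $a\le l\le m\le b$ define
\[
\delta(l,m)=\sup_{g=\chi_mg,\ \|g\|\le1}\ \inf_{v\in V}\|\varpi_l(S_lg-v)\| .
\]
We claim that
\begin{equation}\label{eq:claim}
\delta(l,m)>\delta_0\quad\Longrightarrow\quad C([l,m])\le C(k,N).
\end{equation}
By the Hahn--Banach theorem there are $g=\chi_mg$ with $\|g\|\le1$ and a functional $\psi$ annihilating $V$ such that $\|\varpi_l^{-1}\psi\|=1$ and $|\la S_lg,\psi\ra|>\delta_0$. For $w=S_l^*\psi$ we have $|\la g,w\ra|>\delta_0$ and, by \eqref{eq:basic},
\[
\|\varpi_l^{-1}w\|+e^{-\mu l}\|A^*w\|\lesssim1 .
\]
Subdivide $[l,m]$ for $w/\|w\|$. Let $[a',b']$ be a good piece and $u=S_{a'}g$. Then $[w]_{a'}=O(\eta)$, and Lemma \ref{lem:cut} yields
\[
\la\chi_{b'}u,w\ra=\la g,S_{a'}^*\chi_{a'}w\ra+O(\eta)=\la g,w\ra+O(\eta).
\]
For $v\in V$, on the other hand, \eqref{eq:small} gives
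\[
\la\chi_{b'}v,w\ra=\la(S_l-1)v,\psi\ra-\la(1-\chi_{b'})v,w\ra=O(\eta)\|v\| .
\]
Thus $z=v+cu$, $c\in\C$, satisfies
\[
\delta_0|c|\lesssim\|\chi_{b'}z\|+\eta(|c|+\|v\|),\qquad\|v\|\le N\|\chi_{b'}v\|\lesssim N(\|\chi_{b'}z\|+|c|).
\]
By the choice of $\eta$ it follows that
\[
\|z\|+e^{-\mu a'}\|Az\|\lesssim|c|+\|v\|\lesssim N\delta_0^{-1}\|\chi_{b'}z\| .
\]
So $V+\C u$ has dimension $k+1$ and is $O(N/\delta_0)$-persistent on $[a',b']$. Now $(*_{k+1})$ implies \eqref{eq:claim}.

\medskip\noindent
\textbf{Step 3: Stopping times.} Let $L\ge1$ be a further constant and $a_0=a$. Given $a_i<b$, let $m$ be the first number in $a_i+\mathbb N_0$ with $m\ge b$ or $\delta(a_i,m)\le\delta_0$, and put $a_{i+1}=\min\{m+L,b\}$. By \eqref{eq:claim}, the intervals $I_i=[a_i,a_{i+1}]$ satisfy $C(I_i)\le C(k,N)$. We may therefore disregard the last of them. For all others,
\[
|I_i|\ge L,\qquad\delta(a_i,a_{i+1}-L)\le\delta_0 .
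\]
Let $\|f\|=1$ and $u_i=S_{a_i}f$. Choose $v_i\in V$ minimizing $y_i=\|\varpi_{a_i}(u_i-v_i)\|$. Then $y_i\le\|u_i\|\lesssim1$ and $\|v_i\|\le N\|\chi_bv_i\|\lesssim N$. Put $\rho_i=e^{-\operatorname{dist}(t,I_i)/4}$ and
\[
\alpha_i=\|\rho_if\|+\|\rho_iv_{i+1}\|+e^{-\mu a_i}\|Av_{i+1}\| .
\]
Since $\sum\rho_i^p\lesssim1$, expanding the $v_{i+1}$ in an Auerbach basis shows that $\sum\alpha_i^p\le C(k,N)$.

Fix $i$ and abbreviate $l=a_i$, $m=a_{i+1}$, $v=v_{i+1}$, $z=u_{i+1}-v$. Then $z=S_mf'$ with $f'=f-v-e^{-\mu m}Av$, and so $z=S^1_mf'+K'_mz$. We apply \eqref{eq:gain} to the first term with the weight $\rho_i$, which equals $\varpi_l$ for $t\le m$, and to the second with the weight $\varpi_m$. This gives the first of the estimates
\begin{equation}\label{eq:z}
\|\varpi_l(1-\chi_{m-L})z\|\lesssim\alpha_i+e^{-L/2}y_{i+1},\qquad\|\chi_{m-L}z\|\le e^{L/4}y_{i+1};
\end{equation}
the second is immediate. For $s\in I_i$ and $\eps_s=e^{-\mu(m-s)}$, the resolvent identity $S_s=((1-\eps_s)S_s+\eps_s)S_m$ yields
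\begin{equation}\label{eq:Ss}
S_sf=v+(1-\eps_s)S_sz+\eps_sz-(1-\eps_s)(1-S_s)v .
\end{equation}
Take $s=l$. We estimate the distance of $S_l\chi_{m-L}z$ to $V$ by the stopping rule, and the remaining terms by \eqref{eq:basic} and \eqref{eq:z}. The result is
\[
y_i\le\big(\delta_0e^{L/4}+Ce^{-L/2}\big)y_{i+1}+C\alpha_i ,
\]
where $C$ is independent of $k,N,L,\delta_0$. We fix $L$, and then $\delta_0$, so that the bracket is at most $\frac12$. As the last $y_i$ is bounded, we obtain $\sum y_i^p\le C(k,N)$.

Finally, apply $q_s$ to \eqref{eq:Ss}. Using \eqref{eq:CI} for $S_sz$, and then \eqref{eq:z}, we get
\begin{align*}
\Big(\int_{I_i}q_s(S_sf)^p\,ds\Big)^{1/p}&\lesssim(1+C(I_i))\|\varpi_lz\|+\Big(\int_{I_i}[v]_s^p\,ds\Big)^{1/p}\\
&\le C(k,N)(y_{i+1}+\alpha_i).
\end{align*}
Summing the $p$-th powers proves $(*_k)$.
\end{proof}

\section{Bounded $H_\infty$-calculus for realizations}

\subsection{From minimal growth to the calculus}

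\begin{theorem}\label{thm:calculus}
Assume \textup{(B)} and \textup{(E1)}. Let $\Lambda$ be a sector of minimal growth for $\uA$, and let \textup{(F)} hold. Then, for large $c$, the part of $c+\uA$ in $\cH^{s,\gamma}_p(\DD)_T$ has a bounded $H_\infty$-calculus for every $0\le s\le\mu$.
\end{theorem}

\begin{proof}
We keep the conventions of Section \ref{sec:tip} and let $\|h\|_\infty\le1$. By interpolation it suffices to treat $s=0$ and $s=\mu$.

\medskip\noindent
\textbf{The case $s=0$.} Put $\psi_l(z)=e^{-\mu l}z(1+e^{-\mu l}z)^{-2}$,
\[
\Psi_l=\psi_l(A)=S_l(1-S_l),\qquad H_l=(h\psi_l)(A),
\]
and define $\Psi^1_l$, $H^1_l$ in the same way from $A_1$. The integral $c_0=\int_\R\psi_l(z)^3\,dl$ is a positive constant. As in McIntosh \cite{Mc}, we therefore have $c_0h(A)=\int_\R\Psi_lH_l\Psi_l\,dl$, and likewise for $A_1$.

By \eqref{eq:res} and \eqref{eq:gain}, $r^{1/4}\lambda(R-R_1)r^{1/4}$ is uniformly bounded. Moreover, $\varpi_l^{-1}\le r^{1/4}\max\{1,e^{\mu l}/|\lambda|\}^{1/4}$ for all $l$ and $\lambda$. Hence
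\[
\|\varpi_l^{-1}(H_l-H^1_l)\varpi_l^{-1}\|\lesssim\int_\Gamma|\psi_l(\lambda)|\max\{1,e^{\mu l}/|\lambda|\}^{1/2}\,\frac{|d\lambda|}{|\lambda|}\lesssim1 .
\]
Also, $H^1_l$ is uniformly bounded for the weights $\varpi_l^{\pm1}$. From $S_l=S_l^1+K'_lS_l$ we get $\Psi_l-\Psi_l^1=K'_l\Psi_l-S^1_lK'_lS_l$. So \eqref{eq:gain} shows that
\[
N_l(f):=\|\varpi_l\Psi_lf\|+\|\varpi_l^{-1}(\Psi_l-\Psi^1_l)f\|\lesssim q_l(S_lf).
\]
The corresponding quantity for the adjoints satisfies $N_l^*(g)\lesssim q_l(S_l^*g)$. Now
\begin{align*}
\la(\Psi_lH_l\Psi_l-\Psi^1_lH^1_l\Psi^1_l)f,g\ra={}&\la(H_l-H^1_l)\Psi_lf,\Psi_l^*g\ra+\la H^1_l(\Psi_l-\Psi^1_l)f,\Psi_l^*g\ra\\
&+\la H^1_l\Psi^1_lf,(\Psi_l-\Psi^1_l)^*g\ra ,
\end{align*}
and each term is $O(N_l(f)N^*_l(g))$. H\"older's inequality and Proposition \ref{prop:tip} give $\|h(A)-h(A_1)\|\lesssim1$. It remains to apply Proposition \ref{prop:ref}.

\medskip\noindent
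\textbf{The case $s=\mu$.} For $u\in W_0\cap\ker T$ put $f=(P+\kappa)u$; then $\|f\|\asymp\|u\|_{W^\mu_p}$. We have $\lambda R_1u=u+R_1x^{-\mu}f$, and hence
\[
\lambda Ru-u=R_1x^{-\mu}(f-\kappa\lambda Ru)=-\kappa^{-1}K'(f-\kappa\lambda Ru).
\]
Inserting this twice into $(P+\kappa)Ru=\kappa Ru+x^\mu(\lambda Ru-u)$ gives
\[
(P+\kappa)Ru=\kappa Ru+x^\mu R_1x^{-\mu}(f-\kappa u)+x^\mu R_1x^{-\mu}K'(f-\kappa\lambda Ru).
\]
The Dunford integrals of the first two terms are $O(\|f\|)$, by the case $s=0$ and Proposition \ref{prop:ref}. By \eqref{eq:gain}, the pairing of the third term with $g\in L_{p'}$ is at most a constant times
\[
|\lambda|^{-1}\big(\|\nu_lf\|+\|\nu_l\lambda Ru\|\big)\|\nu_lg\|,\qquad|\lambda|=e^{\mu l}.
\]
The identity $\lambda R=S_l+(1+\lambda e^{-\mu l})\big((e^{\mu l}+\lambda)R-1\big)\Psi_l$ and \eqref{eq:basic} show that $\|\nu_l\lambda Ru\|\lesssim q_l(S_lu)$. By H\"older's inequality and Proposition \ref{prop:tip}, the integral over $\Gamma$ is thus $O(\|f\|\|g\|)$. So $h(A)$ is uniformly bounded on $W_0\cap\ker T$.

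This bound also holds for a slightly larger sector. Applied to $h(z)=\lambda(\lambda-z)^{-1}-(1+z)^{-1}$, $\lambda\in\Lambda$, it gives the resolvent estimate on $W_0\cap\ker T$.
\end{proof}

\subsection{The condition on the model cone}

Now assume (C), and let $\uA$ be regular. For $|\lambda|=e^{\mu l}$, $l\ge l_0$, let $\cX_l$ be the space with norm $\|\max\{1,e^{\beta_1(t-l)}\}v\|$, and give $\sE$ the norm $|\cdot|_l$. Define
\[
\cT(\lambda):\cX_l\oplus\sE\longrightarrow\cX_l,\qquad(v,\phi)\longmapsto(1-K'(\lambda))(v+\omega_l\phi).
\]
The functions $K'v$ and $(1-K')\omega_l\phi$ solve \eqref{eq:ref} with the data
\begin{equation}\label{eq:data}
(-\kappa v,0)\qquad\text{and}\qquad\big(\lambda x^\mu\omega_l\phi-[P,\omega_l]\phi,\ [Q_j,\omega_l]\phi\big),
\end{equation}
respectively. By Lemma \ref{lem:ref}, $\cT(\lambda)$ is therefore well defined and uniformly bounded.

\begin{lemma}\label{lem:T}
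$\cT(\lambda)$ is invertible if and only if $\lambda-\uA$ is. In this case $1+\|\cT(\lambda)^{-1}\|\asymp1+\|\lambda R(\lambda)\|$. The same holds on $Z$ for $\wh A_{\wh\sE}$ and the corresponding operator $\wh\cT(\lambda)$, $0\ne\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Let $f\in L_p$. By \eqref{eq:u} and Lemma \ref{lem:dec}, a solution $u\in\sD$ of $(\lambda-A)u=f$ has the form $v+\omega_l\phi$ with $\cT(\lambda)(v,\phi)=R_1f$. Conversely, let $(v,\phi)$ solve the latter equation. Then $u=v+\omega_l\phi$ lies in $L_p$ and equals $R_1f+K'u$, so $u\in\sD_{\max}$ and $(\lambda-A)u=f$. Further,
\[
(P+\kappa)v=x^\mu Au+\kappa v-[P,\omega_l]\phi ,
\]
and the boundary data of $v$ have compact support. Lemma \ref{lem:ref} gives $\omega_lv\in W_{\beta_1}$. Thus $u\in\sD$ and $\phi=\pi u$.

It follows that the two operators are simultaneously injective. It also follows that invertibility of $\cT(\lambda)$ implies that of $\lambda-\uA$, and by \eqref{eq:gain}
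\begin{equation}\label{eq:decay}
\|\max\{1,e^{\eps(t-l)}\}\lambda R(\lambda)f\|\lesssim\|\cT(\lambda)^{-1}\|\,\|\min\{1,e^{-\eps(t-l)}\}f\|,
\end{equation}
where $\eps=\min\{\beta_0,\mu-\beta_1\}$.

Now suppose that $R(\lambda)$ exists, and let $g\in\cX_l$ have norm $1$. Put $w=G_{\beta_1}(\kappa\chi_lg,0)$ and $u_1=J(P+\kappa)(\omega_lw)$. Then $e^{\beta_1(t-l)}w$ is bounded in $W^\mu_p$. The difference $w_1=u_1-\omega_lw$ solves $(P+\kappa)w_1=0$ with boundary data $-[Q_j,\omega_l]w$, so $\|e^{\mu|t-l|}w_1\|\lesssim1$. Since
\[
Pu_1-\kappa g=-\kappa(1-\omega_l)g+[P,\omega_l]w-\kappa w_1 ,
\]
the function $f=x^{-\mu}(Pu_1-\kappa g)-\lambda u_1$ satisfies $\|f\|\lesssim|\lambda|$. Let $u=g+u_1+R(\lambda)f$. Then $T(u-g)=0$ and $(\lambda-A_1)(u-g)=-\kappa x^{-\mu}u$, that is, $(1-K')u=g$. Lemma \ref{lem:dec}, applied to $R(\lambda)f$, shows that $u=v+\omega_l\phi$ with $\phi\in\sE$ and $\|v\|_{\cX_l}+|\phi|_l\lesssim1+\|\lambda R(\lambda)\|$. On $Z$ the proof is the same, with $\wt\cP=\wh\cP$.
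\end{proof}

\begin{proposition}\label{prop:E3}
$\Lambda$ is a sector of minimal growth for $\uA$ if and only if \textup{(E3$'$)} holds.
\end{proposition}

\begin{proof}
Let $\lambda_k\in\Lambda$, $|\lambda_k|=e^{\mu l_k}\to\infty$, with $\lambda_k/|\lambda_k|\to\lambda$ and $\tau_{l_k}\sE\to\wh\sE$. Every unbounded sequence in $\Lambda$ has a subsequence of this kind, and every pair $(\lambda,\wh\sE)$ in (E3$'$) arises in this way. By Lemma \ref{lem:T} it suffices to show that the $\cT(\lambda_k)$ have uniformly bounded inverses for large $k$ if and only if $\wh\cT(\lambda)$ is invertible.

Write $l=l_k$, and let $\wh\cT_k$ be $\wh\cT(\lambda)$ conjugated by $\tau_{-l}$. This is the model operator for the spectral point $|\lambda_k|\lambda$ and the space $\tau_{-l}\wh\sE$. Identify $\sE$ with $\tau_{-l}\wh\sE$ by isomorphisms $\phi\mapsto\wh\phi$ with $|\phi-\wh\phi|_l=o(1)|\phi|_l$. We measure data by the right-hand side of \eqref{eq:refest}, with the weight of $\cX_l$.

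Consider data of norm $1$ supported in $\{t\ge l/2\}$. Let $u$ and $\wh u$ be the solutions of \eqref{eq:ref} on $M$ and on $Z$, for $\lambda_k$ and $|\lambda_k|\lambda$, respectively. Then $\omega_{l/2-1}\wh u$ solves the problem on $M$ up to an error $o(1)$. Indeed, on its support the coefficients differ by $o(1)$, and the commutators with $\omega_{l/2-1}$ gain a factor $r^{-1}=O(e^{-l/2})$. Thus $u-\omega_{l/2-1}\wh u=o(1)$ in $\cX_l$. Because of the factor $r^\mu$ in \eqref{eq:refest}, the parts of $u$ and $\wh u$ in $\{t<l/2\}$ are $o(1)$ as well.

We apply this to the data \eqref{eq:data}, with $\chi_{l/2}v$ in place of $v$. The data belonging to $\phi$ and $\wh\phi$ differ by $o(1)|\phi|_l$. By \eqref{eq:gain}, $K'(1-\chi_{l/2})=o(1)$ on $M$ and on $Z$. Up to errors $o(1)$ in norm, both $\cT(\lambda_k)$ and $\wh\cT_k$ are therefore direct sums of the identity over $\{t<l/2\}$ and one and the same operator over $\{t>l/2\}$. A Neumann series completes the proof.
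\end{proof}

For another exponent $q\in(1,\infty)$, let $\sD_q$ be defined by \eqref{eq:dom} with the same $\sE$, but with all spaces based on $L_q$. Here $l_0$ is chosen large enough for both $p$ and $q$.

\begin{proposition}\label{prop:q}
If $\Lambda$ is a sector of minimal growth for $\uA$ in $L_p$, then it is one for $A$ with domain $\sD_q$ in $L_q$.
\end{proposition}

\begin{proof}
Within the maximal domain, \eqref{eq:dom} is described by the closed conditions $\omega_{l_0}u=G_{\beta_0}\wt\cP(\omega_{l_0}u)$ and $\pi u\in\sE$. Hence $\sD_q$ defines a regular realization. Moreover, a function in the maximal domains for both $p$ and $q$ lies in $\sD$ if and only if it lies in $\sD_q$.

Let $\eps$ be as in \eqref{eq:decay}. By \eqref{eq:gain} and Sobolev's embedding, a high power of $K$ or $K'$ gains the factor $r^\mu$ and raises the exponent to $\max\{p,q\}$. By H\"older's inequality we have, for large $m$,
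\begin{align*}
\|\min\{1,e^{-\eps(t-l)}\}K^mf\|_{L_p}&\lesssim\|f\|_{L_q},\\
\|K'^mf\|_{L_q}&\lesssim\|\max\{1,e^{\eps(t-l)}\}f\|_{L_p},
\end{align*}
and the same with $p$ and $q$ interchanged. Iterating \eqref{eq:res} gives
\[
R=\sum_{k<2m}R_1K^k+K'^mRK^m .
\]
In view of \eqref{eq:decay}, $\|\lambda Rf\|_{L_q}\lesssim\|f\|_{L_q}$ for $f\in L_p\cap L_q$. By \eqref{eq:u}, $Rf$ lies in both maximal domains, hence in $\sD_q$. By density, $\lambda-A$ has a right inverse $L_q\to\sD_q$ with the same bound. If $u\in\sD_q$ and $(\lambda-A)u=0$, then $u=K'^mu\in L_p$. So $u\in\sD$, and $u=0$.
\end{proof}

\subsection{The $H_\infty$-calculus}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let the boundary value problem $(A,T)$ satisfy \textup{(C)} and \textup{(E1)}. Let $\gamma\in\R$, $1<p<\infty$, and let $\uA$ be any realization in $\cH^{0,\gamma}_p(\DD)$. The following are equivalent:
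\begin{itemize}
\item[(a)] $\Lambda$ is a sector of minimal growth for $\uA$.
\item[(b)] For some $c>0$, $c+\uA$ has a bounded $H_\infty$-calculus on $\cH^{0,\gamma}_p(\DD)$.
\item[(c)] For some $c>0$, $c+\uA$ has a bounded $H_\infty$-calculus on $\cH^{s,\gamma}_p(\DD)_T$ for all $0\le s\le\mu$.
\end{itemize}
If $\uA$ is regular, in particular if \textup{(E2)} holds or the coefficients are smooth, then these properties are also equivalent to \textup{(E3$'$)}. In that case they carry over to the realizations with domain $\sD_q$ in $\cH^{0,\gamma}_q(\DD)$, for all $1<q<\infty$.
\end{theorem}

\begin{proof}
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are clear, and (a)$\Rightarrow$(c) follows from Lemma \ref{lem:F} and Theorem \ref{thm:calculus}. The remaining assertions are consequences of Propositions \ref{prop:E3} and \ref{prop:q}.
\end{proof}

For smooth coefficients, a domain is the sum of the minimal domain and a finite-dimensional space $\underline\sE$ that does not depend on $p$. The realization on the model cone that occurs in (E3) is defined in \cite[Section 3.3]{RSS} without reference to (E2).

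\begin{corollary}\label{cor:smooth}
For smooth coefficients, \textup{(E1)} and \textup{(E3)} alone imply that, for every $1<p<\infty$ and large $c$, $c+\uA$ has a bounded $H_\infty$-calculus on $\cH^{s,\gamma}_p(\DD)_T$, $0\le s\le\mu$.
\end{corollary}

\begin{proof}
By Krainer's theorem \cite[Theorem 8.1]{Kr}, (E1) and (E3) imply that $\Lambda$ is a sector of minimal growth for $p=2$; no condition on the conormal symbol is needed there. The realization is regular with $\beta_0=\eps$ and $\beta_1=\mu-\eps$. The kernel of $\pi$ is then the minimal domain, and $\sE=\pi\underline\sE$. So $\sD_q$ is the sum of $\underline\sE$ and the minimal domain in $L_q$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Perturbations of the Neumann Laplacian}

Let $\Delta$ be the Laplacian of a smooth conic metric. Let $\gamma=\frac{n-3}2+\delta$, $0<\delta<2$, be one of the weights admitted in \cite[Section 6.3]{RSS}. Denote by $\underline\Delta_N$ the Neumann realization whose domain is spanned by $\cH^{2,\gamma+2}_p(\DD)\cap\ker T$ and the functions that are locally constant near the tip. By \cite[Theorem 6.9]{RSS}, $\Lambda$ is a sector of minimal growth for $-\underline\Delta_N$.

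\begin{corollary}
Let $n\ge2$ and $0<\eps<\min\{1,2-\delta\}$. Let $(A,T)$ satisfy \textup{(C)} and \textup{(E1)} and have the same model operators as the Neumann problem for $-\Delta$. Then the realization of $A$ with domain
\[
\big\{u\in\cH^{2,\frac{n+1}2-\eps}_p(\DD)\mid Au\in\cH^{0,\gamma}_p(\DD),\ Tu=0\big\}
\]
has property \textup{(c)} of Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
By \cite[Section 6.3]{RSS}, the only singular point of the conormal symbol in $-\delta\le\operatorname{Re}z\le\eps$ is $z=0$, and it contributes the locally constant functions. So the stated domain has the form $\sD_{\max}\cap W_\beta$ with noncritical $\beta\in(0,2)$, and for $A=-\Delta$ it is the domain of $\underline\Delta_N$. By Theorem \ref{thm:main}, (E3$'$) holds for $-\underline\Delta_N$. Since $\sE=\{0\}$, this condition depends only on the model operators, and thus it holds for $A$.
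\end{proof}

This allows continuous leading coefficients, measurable first order terms of size $o(x^{-1})$, and measurable potentials of size $o(x^{-2})$.

Theorem \ref{thm:main} also applies, for all $n\ge1$, to the operators $-mv^{(m-1)/m}\underline\Delta_N$ arising from the porous medium equation. Here $v$ is a strictly positive element of the trace space in \cite[Proposition 7.5]{RSS}, and hence continuous on $\DD$. That proposition gives $\mathcal R$-sectoriality after a shift. We conclude that these operators even have a bounded $H_\infty$-calculus.

\section{A counterexample for bounded coefficients}

\begin{theorem}\label{thm:counter}
On a surface with two conical points there is a second order $2\times2$ system $A=x^{-2}P$ with the following properties.
\begin{itemize}
\item[(i)] The principal part of $P$ is that of the positive Laplacian of the cylindrical metric. All coefficients are smooth and bounded together with their derivatives. Near the tips they are periodic in $\log x$ up to terms $O(x)$. In particular, \textup{(B)} and \textup{(E1)} hold for every $\theta$.
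\item[(ii)] $A$ has a realization $\underline A$ in $L_2(M)$ for which every $\Lambda_\theta$ is a sector of minimal growth.
\item[(iii)] There are no $c$ and $\theta$ for which $c+\underline A$ has a bounded $H_\infty$-calculus.
\end{itemize}
There is also such an example with nonempty boundary and Neumann conditions.
\end{theorem}

\begin{proof}
Let $M=\R_s\times S^1_y$, and let $\rho=1/x\ge1$ be a smooth function of $s$ which equals $e^{|s|}$ for $|s|\ge1$. Put $X_\beta=\rho^{-\beta}L_2$.

\medskip\noindent
\textbf{Step 1: An operator with a large kernel.} Let $L=\partial_s+i\partial_y+s$. On the Fourier mode $e^{iky}$ it acts as $\partial_s+s-k$. Its kernel, the lowest Landau level, has an orthonormal basis $\phi_k=\mathrm{const}\cdot e^{iky-(s-k)^2/2}$, $k\in\mathbb Z$. Let $\Pi$ be the orthogonal projection onto it and $\Pi^\perp=1-\Pi$. A right inverse of $L$ is given on the $k$-th mode by
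\[
Gg(s)=\int_k^se^{((\sigma-k)^2-(s-k)^2)/2}g(\sigma)\,d\sigma .
\]
On each mode the kernels of $G$ and $\Pi$ are bounded by $e^{-(s-\sigma)^2/4}$. Hence $\Pi$, $L^+=\Pi^\perp G$ and $(L^+)^*$ are bounded on every $X_\beta$. Put
\[
H=L^*\rho^2L,\qquad H^+=L^+\rho^{-2}(L^+)^*:X_\beta\to X_{\beta+2}.
\]
From $LL^+=1$ and $L^+L=\Pi^\perp$ we get $HH^+=\Pi^\perp$ on $X_\beta$ and $H^+H=\Pi^\perp$ on $C_c^\infty$. Also $\Pi H^+=H^+\Pi=0$. Thus $H$ is selfadjoint and nonnegative on $\Pi L_2\oplus H^+L_2$. For $u=H^+f$ we have
\begin{equation}\label{eq:gap}
\|\rho u\|^2\lesssim\|\rho^{-1}(L^+)^*f\|^2=(Hu,u).
\end{equation}

\medskip\noindent
\textbf{Step 2: The potential.} Let $(e_j)$ be a conditional Schauder basis of a Hilbert space. The multiplier $e_j\mapsto2^je_j$ is sectorial of angle $0$ and has no bounded $H_\infty$-calculus for any angle; see \cite[Section 3]{Fa}. Let $B_m$ be its restriction to the span of $e_1,\dots,e_m$, transplanted unitarily to the span of $\phi_1,\dots,\phi_m$.

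The operators $\Pi V\Pi$, $V\in C_c^\infty(M)$, are dense in the Hilbert--Schmidt operators on $\Pi L_2$; compare \cite{BC} for the plane. Indeed, if a square summable matrix $(c_{jk})$ annihilates all of them, then $\sum c_{jk}\phi_j\overline{\phi_k}=0$ pointwise. This means that $\sum c_{jk}e^{-(j^2+k^2)/2}z^jw^k$, which is holomorphic on $(\C\setminus\{0\})^2$, vanishes for $w=\bar z$. Hence all $c_{jk}$ are zero.

Choose $V_m\in C_c^\infty(M)$ with $\|\Pi V_m\Pi-B_m\|\le2^{-m}$. The unitary map $u\mapsto e^{iky}u(s-k,y)$ takes $\phi_j$ to $\phi_{j+k}$. Let $V=\sum_mV_m(s-k_m,y)$. Let $\mathcal B$ be the direct sum of the correspondingly shifted blocks $B_m$, extended by zero to the other $\phi_j$. Given $\eps>0$, we let the integers $k_m$ grow so fast that the supports are disjoint, the blocks are disjoint, $|V|\le\eps\rho^{1/2}$, and each derivative of $V$ is $O(\rho^{1/2})$. Then $\Pi V\Pi-\mathcal B$ is bounded on the finite linear combinations of the $\phi_j$. These are dense in $\sD(\mathcal B)$ and in $\Pi X_{1/2}$. So $\Pi V\Pi$ is a bounded perturbation of $\mathcal B$ on $\sD(\mathcal B)$, and $\Pi X_{1/2}\subset\sD(\mathcal B)$.

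Put $V_d=\Pi V\Pi+\Pi^\perp V\Pi^\perp$, and let $A_0=H+V_d$ with domain $\sD_0=\sD(\mathcal B)\oplus H^+L_2$. On the second summand, $V_d$ has relative bound $0$ with respect to $H$, by \eqref{eq:gap}. A bounded perturbation changes the resolvent by $O(|\lambda|^{-2})$, so it preserves both (ii) and (iii). The operator $\mathcal B$ has these two properties, and therefore so has $A_0$.

\medskip\noindent
\textbf{Step 3: The off-diagonal terms.} We remove them by a Schrieffer--Wolff transformation. The operator $F=H^+V\Pi-\Pi VH^+$ maps $X_\beta$ to $X_{\beta+3/2}$ with norm $O(\eps)$. For small $\eps$, $1-F$ is invertible on $L_2$ and on $X_{1/2}$. On $\sD_0$ we have $HF=\Pi^\perp V\Pi$ and $FH=-\Pi V\Pi^\perp$, whence
\[
(H+V)(1-F)=(1-F)A_0+FV_d-VF .
\]
The last two terms are bounded on $L_2$. So $H+V$ with domain $(1-F)\sD_0$ is similar to a bounded perturbation of $A_0$, and has the properties (ii) and (iii). Its domain contains every $u\in C_c^\infty$. Indeed, $u'=(1-F)^{-1}u$ lies in $X_{1/2}$, and $u'=u+Fu'\in\sD_0$ because $FX_{1/2}\subset\sD_0$.

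\medskip\noindent
\textbf{Step 4: Bounded coefficients.} Let $L'$ and $H'$ arise from $L$ and $H$ by the reflection $y\mapsto-y$. With $\sigma_3=\operatorname{diag}(1,-1)$ we have $L\oplus L'=\partial_s+i\sigma_3\partial_y+s$. Since $SU(2)$ is simply connected, there is a smooth map $U_0:[0,1]\times S^1\to SU(2)$ equal to $1$ near $s=0$ and to $e^{iy\sigma_3}$ near $s=1$. Define $U=e^{iky\sigma_3}U_0(s-k,y)$ for $k\le s\le k+1$. This is smooth, and
\[
e^{-iky\sigma_3}(L\oplus L')e^{iky\sigma_3}=\partial_s+i\sigma_3\partial_y+s-k .
\]
Hence $\mathbf L=U^{-1}(L\oplus L')U$ has smooth coefficients of period $1$ in $s$. Let $\underline A=U^{-1}((H+V)\oplus H')U$. Then
\[
P=\mathbf L^*\mathbf L-2(\rho'/\rho)\mathbf L+x^2VU^{-1}\operatorname{diag}(1,0)U
\]
satisfies (i). The operator $\underline A$ is closed and its domain contains $C_c^\infty$, hence also $x^2W^2_2$. By elliptic regularity the domain is contained in $W^2_2$. So $\underline A$ is a realization, and (ii) and (iii) hold.

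Finally, consider $M\times[0,1]_z$ and $A-\rho^2\partial_z^2$ with Neumann conditions. On the functions independent of $z$ we take $\underline A$. On their orthogonal complement we take the Friedrichs realization of the operator without $V$. It is bounded below by $\pi^2\rho^2$, so $V$ is a perturbation of relative bound $0$. The direct sum is a realization with the properties (i)--(iii).
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:ref}}

Let $\zeta=\lambda x^\mu-\kappa$. Then $\zeta\in\Lambda$ and $|\zeta|\asymp|\lambda|x^\mu+\kappa$. We use the classical result for constant coefficients, see \cite{AV,DHP,Gr}: for a frozen principal part and constant $\zeta\in\Lambda\setminus\{0\}$, the problem in the whole space or the half-space is uniquely solvable in $W^\mu_q$. The solution does not depend on $q$. It satisfies \eqref{eq:refest} in the $L_q$-norm, with $\varpi=1$ and $|\zeta|^{1/\mu}$ in place of $r$. The constant is uniform over the compact set of frozen problems occurring in (E1).

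Let $L\ge1$ and $\kappa\gg L^\mu$. Cover $M$ by coordinate balls and half-balls $B_i$ with centers $z_i$ and radii comparable to $L|\zeta(z_i)|^{-1/\mu}$. Their overlap can be bounded independently of $L,\kappa,\lambda$. Choose a partition of unity $\varphi_i$ and functions $\psi_i$ with $\psi_i\varphi_i=\varphi_i$, all supported in $B_i$ and with $k$-th derivatives $O(L^{-k}|\zeta|^{k/\mu})$. In \eqref{eq:refest} we replace $r$ by $|\zeta|^{1/\mu}$ and $\|\varpi f\|_{p,q}$ by
\[
\Big(\sum_i\varpi(z_i)^p|B_i|^{1-p/q}\|f\|^p_{L_q(B_i)}\Big)^{1/p}.
\]
Once $L$ and $\kappa$ are fixed, this gives equivalent norms, uniformly in $\lambda$. The factors belonging to intersecting balls are comparable, independently of $L$ and $\kappa$.

Let $u_i$ solve the problem frozen at $z_i$ with data $(\varphi_if,\varphi_ig_j)$. Then $\sum\psi_iu_i$ solves \eqref{eq:ref} with data $(1+E)(f,g_j)$, where $E$ consists of three kinds of terms:
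\begin{itemize}
\item commutators with the $\psi_i$, of norm $O(1/L)$;
\item terms containing the oscillation of $\zeta$ or of the leading coefficients on $B_i$, of norm $o(1)$ as $\kappa\to\infty$ for fixed $L$;
\item lower order terms and terms in which a derivative falls on some $b_{jk}$, of norm $O(\kappa^{-1/\mu})$.
\end{itemize}
Choose $L$, and then $\kappa$, so large that $\|E\|\le\frac12$. The Neumann series yields a solution that does not depend on $\varpi,p,q$. Applying the frozen estimate to $\varphi_iu$ and absorbing the same terms gives \eqref{eq:refest} for every $u$ with finite left-hand side, and hence uniqueness. The proof applies equally on $Z$, and on $\R^{n+1}$ with $x\equiv1$.\qed

\subsection{Proof of Proposition \ref{prop:ref}}

The operator $x^\mu A_1x^{-\mu}$ has the same form as $A_1$ and satisfies the same estimates, so it suffices to consider $A_1$. We use the theorem of Duong and Simonett \cite{DS}: if a system $B=\sum_{|\alpha|=\mu}b_\alpha D^\alpha$ on $\R^{n+1}$ has bounded, uniformly continuous coefficients and is uniformly elliptic with parameter in a sector slightly larger than $\Lambda$, then $c+B$ has a bounded $H_\infty$-calculus on $L_p$ for large $c$.

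\medskip\noindent
\textbf{Step 1: A comparison operator.} Cover $M$, with bounded overlap, by coordinate balls and half-balls $U_i$ of small fixed size. Let $x_i$ be the value of $x$ at the center of $U_i$. If the size is small enough, the principal part of $x_i^\mu A$ on $U_i$ is uniformly close to one of finitely many parameter-elliptic systems with constant coefficients. Extend its coefficients by even reflection if $U_i$ is a half-ball. Translate the charts to disjoint balls of $\R^{n+1}$, and glue the coefficients to the constant ones by cut-off functions. This produces finitely many systems $B$ to which the theorem applies.

For each $i$ we thus obtain an operator $B^i=x_i^{-\mu}(c+B)$ on $\R^{n+1}$ which has the same principal part as $A_1$ on $U_i$, and $\|h(B^i)\|\lesssim\|h\|_\infty$ uniformly in $i$. Choose $\varphi_i,\psi_i$ supported in $U_i$, with uniformly bounded derivatives, $\sum\varphi_i^2=1$ and $\psi_i\varphi_i=\varphi_i$. Extending functions on half-balls by zero, we put
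\[
R^i=(\lambda-B^i)^{-1},\qquad R_0=\sum_i\varphi_iR^i\varphi_i .
\]
The Dunford integral of $hR_0$ is $O(\|h\|_\infty)$. By Lemma \ref{lem:ref} on $M$ and on $\R^{n+1}$, both $R'=R_0$ and $R'=R_1$ satisfy
\begin{equation}\label{eq:R0}
\sum_{k\le\mu}\|\varpi x^{-\mu}r^{\mu-k}\nabla^kR'f\|_{p,q}\lesssim\|\varpi f\|_{p,q}.
\end{equation}

Let $\varrho$ be a smooth function with bounded derivatives which is comparable to $\min\{1,\operatorname{dist}(\cdot,\partial M)\}$. Put $\sigma=|\lambda|^{1/\mu}x\varrho$, and let $1_j$ be the characteristic function of $\{2^j\le\sigma<2^{j+1}\}$, $j\in\mathbb Z$. We shall show that $G=\lambda(R_1-R_0)$ satisfies
\begin{equation}\label{eq:G}
\|1_jG\|+\|G1_j\|\lesssim2^{-\eps|j|}
\end{equation}
for some $\eps>0$. This suffices. Indeed, it implies $\|1_jG1_k\|\lesssim2^{-\eps(|j|+|k|)/2}$. Fubini's theorem gives $\int_\Gamma\|1_kf\|^p\,|d\lambda|/|\lambda|\lesssim\|f\|^p$, and likewise in $L_{p'}$. By H\"older's inequality, therefore,
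\[
\int_\Gamma|\la Gf,g\ra|\,\frac{|d\lambda|}{|\lambda|}\lesssim\|f\|\|g\| .
\]

\medskip\noindent
\textbf{Step 2: The case $j<0$.} Here we estimate $\lambda R_0$ and $\lambda R_1$ separately. On the set where $|\lambda|^{1/\mu}x\le2^{j/2}$ we have $|\lambda|\le2^{j/2}x^{-\mu}$, and we use the boundedness of $x^{-\mu}R'$ and $R'x^{-\mu}$. The rest of the support of $1_j$ lies in the strip $\Sigma=\{r\varrho\le2^{2+j/2}\}$, which occupies a fraction $O(2^{j/2})$ of each ball of radius $1/r$. Choose $q_0<p<q_1$ close to $p$. H\"older's inequality gives
\[
\|1_\Sigma u\|\lesssim2^{\eps j}\|u\|_{p,q_1},\qquad\|1_\Sigma f\|_{p,q_0}\lesssim2^{\eps j}\|f\| .
\]
On the other hand, \eqref{eq:R0} and Sobolev's embedding at the scale $1/r$ give
\[
\|\lambda R'f\|_{p,q_1}\lesssim\|f\|,\qquad\|\lambda R'f\|\lesssim\|f\|_{p,q_0}.
\]
Together these estimates yield \eqref{eq:G}.

\medskip\noindent
\textbf{Step 3: The case $j\ge0$.} Let $\chi$ be a smooth function of $2^{-j}\sigma$ which is $0$ for $\sigma\le2^{j-1}$ and $1$ for $\sigma\ge2^j$. It vanishes near $\partial M$ and near the tip. We have $|\nabla^k\chi|\lesssim(2^{-j}r)^k$, and $2^{-j}r\gtrsim1$ on its support. For $\eta=\varphi_i\chi$ or $\eta=\psi_i\chi$, each of the operators
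\[
\eta B^i-A_1\eta,\qquad\eta A_1-B^i\eta,\qquad\eta B^i-B^i\eta
\]
is therefore supported in $U_i$ and has the form $\sum_{k<\mu}O(2^{-j}x^{-\mu}r^{\mu-k})\nabla^k$. With $\eta_i=\varphi_i\chi$ and $\eta_i'=\psi_i\chi$ one computes
\begin{align*}
\chi R_0-R_1\chi&=R_1\sum_i(\eta_iB^i-A_1\eta_i)R^i\varphi_i,\\
\chi R_1-R_0\chi&=\sum_i\varphi_iR^i(\eta_iA_1-B^i\eta_i)R_1,\\
\chi R_0-R_0\chi&=\sum_i\varphi_iR^i(\eta_i'B^i-B^i\eta_i')R^i\varphi_i .
\end{align*}
By \eqref{eq:R0}, its analog for the $R^i$, and the bounded overlap, the right-hand sides are $O(2^{-j}|\lambda|^{-1})$. Hence $\|\chi G\|+\|G\chi\|\lesssim2^{-j}$, which proves \eqref{eq:G}.\qed

\end{document}
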